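\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{gtheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\Property}{\mathcal{X}}
\newcommand{\Sample}{\texttt{Sample}}

\begin{document}

\title{A Short Proof that the Moments of Distance-Cumulative Properties can be
Approximated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Suppose that each edge of a graph draws its weight independently from its own
finite distribution.
Emek, Korman, and Shavitt showed that every fixed moment of the diameter, the
radius, the weight of a minimum spanning tree, and more generally, of any
efficiently calculated \emph{distance-cumulative} property of such a graph, has
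a \emph{fully polynomial time randomized approximation scheme (FPRAS)}.
Their proof combines an FPRAS for network unreliability, the enumeration of
small multiway cuts, and approximate DNF counting.

We give a short and self-contained proof that needs none of these.
It constructs an unbiased estimator of the $k^{\text{th}}$ moment whose relative
variance on $n$-vertex graphs is at most $2 n^{k + 2}$.
The estimator exposes the light edges gradually, and whenever they form $r$
components, it multiplies the probability of a merger by $1 - 2 / r$.
The analysis relies only on the inequalities of Markov and Chebyshev and on the
AM--GM inequality.
\end{abstract}

\section{Introduction}
\label{section:Introduction}
The delays and costs on the links of a network are often known only through
their distributions.
Quantities such as the diameter of the network are then random, and one would
like to know their expectations and higher moments.
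Averaging over random instances is not enough for this purpose, since a moment
may be dominated by an exponentially rare event in which all edges of some cut
are very heavy.
Emek, Korman, and Shavitt \cite{EKS11} overcame this obstacle for a wide family
of properties.
The aim of the present paper is to prove their theorem in an elementary way.

\paragraph{The model.}
We adopt the terminology of \cite{EKS11}.
A \emph{randomly weighted (RW) graph} is a finite undirected multigraph
$G = (V, E)$ together with independent non-negative random weights $w(e)$,
$e \in E$.
Each weight has finitely many possible values, called \emph{phases}.
The input lists the phases of every edge and their probabilities as rational
numbers in binary, and $|G|$ denotes its length.

\paragraph{Weighted graph properties.}
Let $\Property$ be a non-negative real function on connected multigraphs with
non-negative edge weights.
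It is \emph{efficiently calculated} if it can be evaluated in polynomial time,
and \emph{distance-cumulative} if the following hold.
\begin{description}
\setlength{\itemsep}{0pt}
\item[(R1)]
Scaling all weights by $c \geq 0$ scales $\Property$ by $c$.
\item[(R2)]
Adding $c \geq 0$ to one weight raises $\Property$ by an amount in $[0, c]$.
\item[(R3)]
Contracting\footnote{As usual, to contract a loop is to delete it.} an edge of
weight $0$ does not change $\Property$.
\item[(R4)]
Deleting an edge that is parallel to an edge of no greater weight does not
change $\Property$.
\item[(R5)]
A positive value of $\Property$ is at least the smallest edge weight.
\item[(R6)]
$\Property$ vanishes exactly when the edges of weight $0$ connect all vertices.
\end{description}
The main examples are the diameter, the radius with respect to a designated
vertex, and the weight of a minimum spanning tree.

\paragraph{Our contribution.}
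An \emph{FPRAS} for a quantity $\mu = \mu(G)$ is a randomized algorithm that
given $G$ and $\epsilon > 0$, takes time $\mathrm{poly}(|G|, 1 / \epsilon)$ and
with probability at least $3 / 4$, outputs a number within $\epsilon \mu$ of
$\mu$.
Sections \ref{section:Preliminaries}--\ref{section:Sample} contain a new proof
of the main theorem of \cite{EKS11}.

\begin{gtheorem} \label{gtheorem:Fpras}
Fix an efficiently calculated distance-cumulative property $\Property$ and an
integer $k \geq 1$.
There is an FPRAS for $\Exp[\Property(G)^{k}]$ on connected RW graphs $G$.
\end{gtheorem}

The proof handles all moments and all finite distributions at once, and the
algorithm uses only rational arithmetic.
No result on network reliability, cuts, or approximate counting is assumed.

\paragraph{Related work.}
The proof in \cite{EKS11} first reduces to edges with two phases and then
approximates a sequence of tail probabilities through a ``sliding window''
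argument.
Each of these is treated in two regimes.
The harder regime requires counting and enumerating the near-minimum multiway
cuts, bounding the contribution of all other cuts, and running the DNF algorithm
of Karp, Luby, and Madras \cite{KLM89} inside an outer sampling loop.
Karger's FPRAS for network unreliability \cite{Kar99} is invoked as well.
The idea that we retain from \cite{EKS11} is that cutting the weights at a
threshold produces an instance of network unreliability.
Splitting an expectation according to a statistic that fixes the value up to a
polynomial factor is also a known device;
Kamousi, Chan, and Suri \cite{KCS11} and Huang \& Li \cite{HL15} apply it to
stochastic point sets.

Simpler and faster algorithms for unreliability have been found since
\cite{Kar99} (e.g., \cite{Kar16,CLP25}).
Any FPRAS that allows arbitrary failure probabilities, together with the
reduction from sampling to counting of Jerrum, Valiant, and Vazirani
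\cite{JVV86}, could stand in for our Section~\ref{section:Sample}, but the main
difficulty would then be left inside the cited algorithm.
We construct the required sampler directly, and several of its ingredients are
classical.
Viewing a random subgraph as the outcome of a merging process goes back to
Lomonosov \& Polesskii \cite{LP72}, and this view was turned into Monte Carlo
estimators in \cite{EGL91,Lom94}.
L'Ecuyer et al.\ \cite{LRST11} estimate unreliability by state-dependent
importance sampling.
Splitting an edge into many unreliable copies appears in \cite{Kar99}.
Averaging over the cuts around the components and the telescoping product
$\binom{n}{2}$ come from the analysis of Karger's contraction algorithm
\cite{Kar93}.
The factor $1 - 2 / r$ is the graph case of the dampening factor that
Chandrasekaran, Xu, and Yu \cite{CXY21} use to find minimum cuts in hypergraphs.

The work closest to Section~\ref{section:Sample} is Zheng's recent FPRAS for
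hypergraph unreliability \cite{Zhe26}, which builds on an analysis of Cen, Li,
and Panigrahi \cite{CLP24}.
Zheng already obtains an importance sampler for the contraction process whose
weight never exceeds $\binom{n}{2}$ times the unreliability.
That sampler runs in continuous time, keeps a representative in every component,
protects a random pair of representatives, and corrects for the number of
surviving pairs.
Its implementation with finitely many bits goes through a minimum cut
computation, an auxiliary absorbing process, and an analysis of the bias caused
by discretization.
Our sampler may be thought of as protecting an average pair, since
$1 - 2 / r = \binom{r - 1}{2} / \binom{r}{2}$.
It needs none of the devices just listed, and it is an exactly unbiased finite
sequence of rational coin tosses.

\paragraph{Techniques.}
Up to a factor of $n = |V|$, every distance-cumulative property equals the
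\emph{bottleneck} $B$, the least $t$ for which the edges of weight at most $t$
connect the graph.
We estimate the contribution of each event $B = t$ to the moment separately.
This event implies that the edges lighter than $t$ do not connect the graph, so
we need to sample a random edge set that fails to connect, however unlikely this
failure may be.

To do so, we let the edges arrive over many rounds, and while there are $r$
components, we slow their mergers down by the factor $1 - 2 / r$.
The last two components never merge, so every sample is of the desired kind.
The distortion is undone by weighting the sample with its likelihood ratio.
The mergers contribute at most $\prod_{r = 3}^{n} \frac{r}{r - 2} =
\binom{n}{2}$ to this ratio, and the rounds without a merger contribute at most
a constant times the probability of failing to connect.
This bounds the variance.

\section{Preliminaries}
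\label{section:Preliminaries}

\paragraph{Randomly weighted graphs.}
From now on, $\Property$ and $k$ are as in Theorem~\ref{gtheorem:Fpras}, and
$G = (V, E)$ is a connected RW graph with $n$ vertices and $m$ edges.
Write $X = \Property(G)$ and $\mu = \Exp[X^{k}]$.
If $n = 1$, then $X = 0$ by (R6), so assume that $n \geq 2$.
A set $F \subseteq E$ is \emph{connecting} if the graph $(V, F)$ is connected.
The \emph{bottleneck} of $G$ is the random variable
$$
B = \min_{T} \, \max_{e \in T} \, w(e) ~ ,
$$
where $T$ ranges over the spanning trees of $G$.
Thus $B \geq t$ if and only if $\{ e \mid w(e) < t \}$ is not connecting.
In particular, $B$ is easily computed from the weights.

\begin{lemma} \label{lemma:Bottleneck}
Every realization of the weights satisfies $B \leq X \leq n B$.
\end{lemma}
\begin{proof}
Take a spanning tree whose weights are at most $B$ and reset these weights to
$0$.
By (R6), the property becomes $0$.
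Restoring the $n - 1$ weights one at a time gives $X \leq (n - 1) B$ by (R2).

For the lower bound, assume that $B > 0$ and instead reset to $0$ all weights
smaller than $B$.
The new value $X'$ of the property is at most $X$ by (R2).
It is positive by (R6), as the edges of weight $0$ are not connecting.
Contracting these edges preserves $X'$ by (R3) and leaves only edges of weight
at least $B$.
Hence $X' \geq B$ by (R5).
\end{proof}

\paragraph{Cuts and network unreliability.}
Given probabilities $p_e \in [0, 1]$, $e \in E$, let $R$ be the random subset of
$E$ that omits each edge $e$ independently with probability $p_e$.
The \emph{unreliability} is
$$
u = \Prob(R \text{ is not connecting}) ~ .
$$
For $\emptyset \neq U \subsetneq V$, the \emph{cut} $\partial U$ consists of the
edges with exactly one endpoint in $U$.
A set that omits a whole cut is not connecting, so
\begin{equation} \label{equation:Cut}
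\prod_{e \in \partial U} p_e \leq u ~ .
\end{equation}

\paragraph{Coin tosses.}
We describe our procedures as if they could toss coins of any given rational
bias, and hence draw from any explicitly listed rational distribution.
These coins are replaced by fair ones at the end of Section~\ref{section:Fpras}.

\section{An FPRAS for RW graphs}
\label{section:Fpras}
This section derives Theorem~\ref{gtheorem:Fpras} from the following guarantee
for Procedure~\Sample{}.
The procedure is defined, and the lemma is proved, in
Section~\ref{section:Sample}.

\begin{lemma} \label{lemma:Sample}
Given $(V, E)$ and rational probabilities $p_e$, Procedure~\Sample{} returns in
polynomial time a random non-connecting set $F \subseteq E$ and a rational
$L \geq 0$ such that \\
(a) $\Exp[L \cdot \Ind(F = A)] = \Prob(R = A)$ for every non-connecting
$A \subseteq E$; and \\
(b) $L \leq 2 n^2 u$ in every execution.
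\end{lemma}

\paragraph{The estimator.}
For each positive number $t$ that is a phase of some edge, generate $Z_t$ as
follows, using fresh randomness.
\begin{enumerate}
\item
Run Procedure~\Sample{} with $p_e = \Prob(w(e) \geq t)$ to obtain $F$ and $L$.
If $L = 0$, then set $Z_t = 0$ and stop.
\item
Draw the weights independently, conditioning on $w(e) < t$ for $e \in F$ and on
$w(e) \geq t$ for $e \notin F$.
\item
Compute the property $\tilde{X}$ and the bottleneck $\tilde{B}$ under these
weights, and set $Z_t = L \cdot \tilde{X}^{k} \cdot \Ind(\tilde{B} = t)$.
\end{enumerate}
Step~2 is well defined, because by Lemma~\ref{lemma:Sample}(a), a set returned
with $L > 0$ is a value that $R$ takes with positive probability.
Our estimator is $Z = \sum_{t} Z_t$.
The sum has at most $|G|$ terms, so $Z$ is generated in polynomial time.

\begin{lemma} \label{lemma:Estimator}
$\Exp[Z] = \mu$ and $\Var[Z] \leq 2 n^{k + 2} \mu^2$.
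\end{lemma}
\begin{proof}
Fix $t$.
With the probabilities of step~1, we may take $R = \{ e \mid w(e) < t \}$, and
then $u = \Prob(B \geq t)$.
When $F = A$, step~2 draws the weights from their distribution conditioned on
$R = A$, regardless of the value of $L > 0$.
Since $B = t$ implies that $R$ is not connecting, Lemma~\ref{lemma:Sample}(a)
yields
$$
\Exp[Z_t]
= \sum_{A} \Prob(R = A) \cdot \Exp[X^{k} \cdot \Ind(B = t) \mid R = A]
= \Exp[X^{k} \cdot \Ind(B = t)] ~ ,
$$
where $A$ ranges over the non-connecting sets with $\Prob(R = A) > 0$.
The bottleneck is always a phase, and $X = 0$ when $B = 0$, so summing over $t$
gives $\Exp[Z] = \mu$.

By Lemma~\ref{lemma:Sample}(b), Lemma~\ref{lemma:Bottleneck}, and Markov's
inequality,
$$
0 \leq Z_t
\leq 2 n^2 \cdot \Prob(B \geq t) \cdot (n t)^{k}
\leq 2 n^{k + 2} \cdot \Exp[B^{k}]
\leq 2 n^{k + 2} \mu ~ .
$$
As the $Z_t$ are independent,
$\Var[Z] \leq \sum_{t} \Exp[Z_t^2] \leq 2 n^{k + 2} \mu \sum_{t} \Exp[Z_t] =
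2 n^{k + 2} \mu^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gtheorem:Fpras}]
Output the average of $\lceil 16 n^{k + 2} / \epsilon^2 \rceil$ independent
copies of $Z$.
If $\mu = 0$, then the output is $0$.
Otherwise, by Lemma~\ref{lemma:Estimator} and Chebyshev's inequality, it
deviates from $\mu$ by more than $\epsilon \mu$ with probability at most
$1 / 8$.

Finally, let $q = \mathrm{poly}(|G|, 1 / \epsilon)$ bound the number of coin
tosses, and let $\ell = \lceil \log_2 (8 q) \rceil$.
Simulate each toss with $\ell$ fair bits by rounding its bias to a nearest
multiple of $2^{-\ell}$.
The simulated and the exact executions can be coupled so that they differ with
probability at most $q \cdot 2^{-\ell} \leq 1 / 8$.
The algorithm therefore succeeds with probability at least $3 / 4$.
\end{proof}

\section{Procedure~\Sample{}}
\label{section:Sample}
It remains to prove Lemma~\ref{lemma:Sample}.
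We first describe a process that generates $R$ in many small steps, and then
slow this process down.

\paragraph{Splitting into rounds.}
Let $b \geq 2$ be the least integer such that $2^{b}$ is at least the product of
the denominators of the $p_e$.
Then $u$, as well as each $p_e$, is either $0$ or at least $2^{-b}$.
Set $N = n b$.

We would like to give edge $e$ a sequence of $N$ trials, each failing with
probability $p_e^{1 / N}$.
To keep the numbers rational, let $s_e \in [0, 1]$ be the least multiple of
$1 / (4 m N)$ with $s_e^{N} \geq p_e$;
it can be found by trying all candidates.
Either $p_e = s_e = 0$ or $p_e^{1 / N} \geq 1 / 2$, and in both cases
$s_e \leq (1 + \frac{1}{2 m N}) \cdot p_e^{1 / N}$.
Since $(1 + \frac{1}{2 m N})^{m N} < 2$, inequality~(\ref{equation:Cut}) gives
\begin{equation} \label{equation:RoundCut}
\prod_{e \in \partial U} s_e \leq (2 u)^{1 / N}
\quad \text{for every } \emptyset \neq U \subsetneq V ~ .
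\end{equation}

The \emph{plain process} starts with $F = \emptyset$ and runs through rounds
$0, 1, \dots, N$.
In each round the edges undergo one independent trial each, in a fixed order,
and an edge is added to $F$ as soon as one of its trials succeeds.
The trial of $e$ fails with probability $s_e$ in rounds $1, \dots, N$.
In round $0$, which makes up for the rounding, it fails with probability
$p_e / s_e^{N}$ (read as $0$ if $p_e = 0$).
All trials of $e$ fail with probability exactly $p_e$, so the final set $F$ is
distributed as $R$.

\paragraph{Slowing down the mergers.}
Procedure~\Sample{} starts with $F = \emptyset$ and $L = 1$ and goes through the
same trials.
Consider a trial of edge $e$ that in the plain process fails with probability
$s$, and let $r$ be the current number of components of $(V, F)$.
\begin{itemize}
\item
If the endpoints of $e$ lie in one component, then the trial is performed as in
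the plain process and $L$ is unchanged.
\item
Otherwise, the trial succeeds with probability $(1 - \frac{2}{r}) (1 - s)$.
Such a success is called a \emph{merger}.
We multiply $L$ by
$$
\frac{r}{r - 2} \quad \text{upon success,}
\qquad \text{and by} \qquad
\frac{s}{(1 - \frac{2}{r}) s + \frac{2}{r}} \quad \text{upon failure.}
$$
\end{itemize}
After the last trial, the procedure returns $F$ and $L$.
No merger occurs when $r = 2$, so $F$ is not connecting.
There are $(N + 1) m$ trials, each involving rationals of polynomial length, so
the run-time is polynomial.

\begin{proof}[Proof of Lemma~\ref{lemma:Sample}(a)]
Let $\omega$ be a sequence of trial outcomes that ends with $F = A$, and let
$P(\omega)$ and $Q(\omega)$ be its probabilities in the plain process and in
Procedure~\Sample{}, respectively.
Each trial multiplies $L$ by the plain probability of its outcome divided by the
actual one.
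Hence $Q(\omega) L(\omega) = P(\omega)$ whenever $Q(\omega) > 0$.
The only outcome that the plain process allows and the procedure forbids is a
merger of the last two components.
Since $A$ is not connecting, $\omega$ contains no such merger, and so
$Q(\omega) = 0$ implies $P(\omega) = 0$.
Summing over $\omega$ gives $\Exp[L \cdot \Ind(F = A)] = \Prob(R = A)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:Sample}(b)]
The mergers occur at distinct values of $r \in \{3, \dots, n\}$, so together
they multiply $L$ by at most
$$
\prod_{r = 3}^{n} \frac{r}{r - 2} = \binom{n}{2} ~ .
$$
A failed trial between two components multiplies $L$ by at most
$s^{2 / r} \leq 1$.
This is clear if $s = 0$, and otherwise it follows from the weighted AM--GM
inequality $(1 - \frac{2}{r}) s + \frac{2}{r} \geq s^{1 - 2 / r}$.

At least $N - n$ of the rounds $1, \dots, N$ contain no merger.
During such a round the components $U_1, \dots, U_r$ stay fixed, and every edge
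between two of them fails its trial.
Each of these edges belongs to exactly two of the cuts $\partial U_i$.
By (\ref{equation:RoundCut}), the round therefore multiplies $L$ by at most
$$
\prod_{e \in \partial U_1 \cup \cdots \cup \partial U_r} s_e^{2 / r}
= \prod_{i = 1}^{r} \Bigl( \prod_{e \in \partial U_i} s_e \Bigr)^{1 / r}
\leq (2 u)^{1 / N} ~ .
$$
Applying this to $N - n$ such rounds and bounding the factors of all other
failures by $1$, we get
$$
L \leq \binom{n}{2} (2 u)^{(N - n) / N} = \binom{n}{2} (2 u)^{1 - 1 / b} ~ .
$$
If $u = 0$, then this gives $L = 0$.
Otherwise $u \geq 2^{-b}$, so $(2 u)^{-1 / b} \leq 2$ and
$L \leq 4 \binom{n}{2} u \leq 2 n^2 u$.
\end{proof}

\section{Conclusions}
\label{section:Conclusions}
The definition of a distance-cumulative property enters the proof only through
Lemma~\ref{lemma:Bottleneck}, and requirements (R1) and (R4) are never used.
More generally, if an efficiently calculated property satisfies
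$B / \rho \leq X \leq \rho B$ for a fixed polynomial $\rho = \rho(n)$, then the
proof of Lemma~\ref{lemma:Estimator} gives
$\Var[Z] \leq 2 n^2 \rho^{2 k} \mu^2$, and we again obtain an FPRAS.
Taking $\rho = n^2$ covers the all pairs and the single source average
distances, an extension that is mentioned without proof in the arXiv version of
\cite{EKS11}.

Summing Lemma~\ref{lemma:Sample}(a) over $A$ shows that $\Exp[L] = u$, and
part~(b) then gives $\Var[L] \leq 2 n^2 u^2$.
Thus Section~\ref{section:Sample} also reproves Karger's theorem \cite{Kar99}
that network unreliability has an FPRAS.
Like the original proof, ours does not apply to properties such as the
distance between two given vertices, which may be arbitrarily smaller than the
bottleneck.

\end{document}
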